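# The classification of quadrirational Yang–Baxter maps of the projective line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the quadrirational Yang–Baxter maps of $\mathbb P^1\times\mathbb P^1$ up to parameter-dependent Möbius conjugation. We allow every subclass and any rational dependence on any number of parameters, and we do not assume reversibility. There are exactly thirteen families: nine of subclass [2:2], four of subclass [1:1], and none of subclass [1:2] or [2:1]. The solutions without parameters form a single one-parameter list. We also find all triples of unrelated [2:2] maps that satisfy the Yang–Baxter relation.

## 1. Introduction

We work over $\mathbb C$. Following Adler, Bobenko and Suris [ABS], a rational map $R:(x,y)\mapsto(u,v)$ of $\mathbb P^1\times\mathbb P^1$ is *quadrirational* if each of the pairs $(y,u)$, $(u,v)$, $(v,x)$ generates $\mathbb C(x,y)$. As in [ABS, §3], we also require $u_y\not\equiv0$ and $v_x\not\equiv 0$, so triangular maps are not considered. Then
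$$u=A(y)\,x,\qquad v=B(x)\,y,$$
where $A,B$ are $2\times2$ matrices of binary forms without common zero, acting by Möbius transformations. Their degrees are $1$ or $2$ [ABS, §4], and $[\deg A:\deg B]$ is the *subclass* of $R$.

Let $\Lambda$ be an irreducible variety, possibly a point. A *Yang–Baxter family* is a map $R(\lambda,\mu)$ that depends rationally on $(\lambda,\mu)\in\Lambda^2$, is quadrirational for generic $(\lambda,\mu)$, and satisfies
$$R_{23}R_{13}R_{12}=R_{12}R_{13}R_{23}.\tag{1}$$
Here $R_{ij}$ is $R(\lambda_i,\lambda_j)$ acting on the factors $i,j$ of $(\mathbb P^1)^3$. Two families are *equivalent* if they are conjugate by $\phi(\lambda)\times\phi(\mu)$ for a rational map $\phi:\Lambda\dashrightarrow \mathrm{PGL}_2$. A family is *reversible* if $R(\lambda,\mu)(x,y)=(u,v)$ implies $R(\mu,\lambda)(v,u)=(y,x)$.

### Previous results

By [ABS], independent Möbius changes of $x,y,u,v$ bring every [2:2] map to one of five maps $F_T(\alpha,\beta)$:

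| | $u$ | $v$ | $P$ |
|---|---|---|---|
| $F_{\rm I}$ | $\alpha yP$ | $\beta xP$ | $\dfrac{(1-\beta)x+\beta-\alpha+(\alpha-1)y}{\beta(1-\alpha)x+(\alpha-\beta)xy+\alpha(\beta-1)y}$ |
| $F_{\rm II}$ | $yP/\alpha$ | $xP/\beta$ | $(\alpha x-\beta y+\beta-\alpha)/(x-y)$ |
| $F_{\rm III}$ | $yP/\alpha$ | $xP/\beta$ | $(\alpha x-\beta y)/(x-y)$ |
| $F_{\rm IV}$ | $yP$ | $xP$ | $1+(\beta-\alpha)/(x-y)$ |
| $F_{\rm V}$ | $y+P$ | $x+P$ | $(\alpha-\beta)/(x-y)$ |

These maps satisfy (1), but independent Möbius changes do not preserve (1). Veselov [V] therefore asked for a classification up to conjugation.

Papageorgiou, Suris, Tongas and Veselov [PSTV] characterized the Yang–Baxter property for maps of type $F_{\rm I}$ by invariance of the singular set. They also gave a list of ten reversible [2:2] families, the $F$- and $H$-lists.

That list is incomplete. Kassotakis, Kouloukas and Nieszporski [KKN, §3] give non-involutive extensions of $F_{\rm III}$ and $F_{\rm V}$, with references to earlier examples, and pose the completion of the classification as an open problem. Examples of subclass [1:1] appear in [BIKP, K], and solutions of (1) by three different maps are constructed in [K]. I know of no earlier classification in either setting.

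### New results

For a rational function $f$ on $\Lambda$, write $f_1=f(\lambda)$ and $f_2=f(\mu)$.

**Theorem 1.** *Every Yang–Baxter family is equivalent to a member of exactly one of the following thirteen families, and every member is a Yang–Baxter family. Here $\alpha,c,t,\sigma,\tau,\kappa,h\in\mathbb C(\Lambda)$, the functions $\alpha,\sigma,\tau$ are nonconstant, and $c$, $\kappa$ and $\delta=\sigma-\tau$ are not identically zero.*

*Subclass* [2:2]:

- $F_{\rm I}(\alpha_1,\alpha_2)$, $F_{\rm II}(\alpha_1,\alpha_2)$, $F_{\rm IV}(\alpha_1,\alpha_2)$.
- $H_{\rm I},H_{\rm II},H^B_{\rm III},H_{\rm V}$, *defined as $(s_{\alpha_1}\times\mathrm{id})\,F_T(\alpha_1,\alpha_2)\,(\mathrm{id}\times s_{\alpha_2})$ for $T=\rm I,II,III,V$, with $s_\alpha(x)=\alpha/x,\ 1-x,\ -1/(\alpha x),\ -x$ respectively.*
- $F^c_{\rm III}$: $\quad u=\dfrac{c_2\,y}{c_1\alpha_1}P,\quad v=\dfrac{x}{\alpha_2}P,\quad P=\dfrac{\alpha_1c_1x-\alpha_2y}{c_1x-y}$.
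- $F^t_{\rm V}$: $\quad u=y+t_2-t_1+P,\quad v=x+P,\quad P=\dfrac{\alpha_1-\alpha_2}{x-y+t_1}$.

*Subclass* [1:1]:

- (Lin) $\quad x+\kappa_1y=v+\kappa_2u,\quad \sigma_2x+\kappa_1\tau_1y=\sigma_1v+\kappa_2\tau_2u$.
- (Aff) $\quad x+y-u-v=\delta_1h_2-\delta_2h_1,\quad \sigma_2x+\tau_1y=\sigma_1v+\tau_2u$, *with $h/\delta$ nonconstant.*
- (Mul) $\quad uv=xy,\quad (\sigma_1-\tau_2)u=\tau_1-\tau_2+(\sigma_2-\tau_1)y+(\sigma_1-\sigma_2)xy$.
- (Bur) $\quad uv=xy,\quad u=1+\kappa_2\,y(x-1)$.

*In particular, no Yang–Baxter family has subclass* [1:2] *or* [2:1]. *All these families are reversible, except* (Bur) *with $\kappa\not\equiv1$.*

**Corollary 2.** *A single quadrirational map satisfies* (1) *if and only if it is conjugate, by some $\phi\times\phi$ with $\phi\in\mathrm{PGL}_2$, to*
$$(x,y)\mapsto\Big(1+\kappa y(x-1),\ \frac{xy}{1+\kappa y(x-1)}\Big)$$
*for some $\kappa\in\mathbb C^*$. The number $\kappa$ is unique.*

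In subclass [2:2] no family is needed. For distinct smooth conics $Q_i,Q_j\subset\mathbb P^2$, let $\mathcal F_{ij}$ be the involution of $Q_i\times Q_j$ that sends $(a,b)$ to the second intersection points of the line $ab$ with $Q_i$ and $Q_j$.

**Theorem 3.** *Three maps $R_{12},R_{13},R_{23}$ of subclass* [2:2] *satisfy* (1) *if and only if there exist*

- *distinct smooth conics $Q_1,Q_2,Q_3$ in one pencil,*
- *commuting $\pi_1,\pi_2,\pi_3\in\mathrm{PGL}_3$ with $\pi_i(Q_j)=Q_j$ for $j\ne i$, and*
- *identifications of the three factors $\mathbb P^1$ with $Q_1,Q_2,Q_3$,*

*such that*
$$R_{12}=(\pi_2\times\pi_1^{-1})\mathcal F_{12},\qquad R_{23}=(\pi_3\times\pi_2^{-1})\mathcal F_{23},$$
$$R_{13}=(\pi_2\pi_3\times\pi_1^{-1})\,\mathcal F_{13}\,(\pi_2^{-1}\times \mathrm{id}).$$

The criterion of [PSTV] corresponds to four distinct base points and $\pi_1=\pi_2=\pi_3$ in the Klein group. Their ten families are the first seven in Theorem 1, together with $F_{\rm III}$ ($c=1$), $H^A_{\rm III}$ ($c=-1$) and $F_{\rm V}$ ($t=0$).

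What is new is the completeness of these lists. I make no priority claim for the individual maps:

- $F^c_{\rm III}$ and $F^t_{\rm V}$ occur in [KKN].
- (Lin) with $\kappa=1$ is due to Dimakis and Müller-Hoissen, and with constant $\kappa$ it is in [BIKP, §2].
- (Mul) and (Bur) are scaling reductions, in the sense of [PTV], of linear lattice equations; compare [At]. The family (Bur) is a projectivization of the coloured Burau representation.

Apart from standard algebraic geometry, the proofs use only the degree bound above and the two facts from [ABS] stated in Section 3.

## 2. Conventions

The first and third components of (1) are the following identities in $\mathrm{PGL}_2$, the Lax equations of Suris and Veselov [SV]:
$$A_{13}(z)A_{12}(y)=A_{12}(y')A_{13}(z'),\qquad (y',z')=R_{23}(y,z),\tag{2}$$
$$B_{13}(x)B_{23}(y)=B_{23}(v)B_{13}(u),\qquad (u,v)=R_{12}(x,y).\tag{3}$$

Given a family, fix a countable algebraically closed field $k_0\subset\mathbb C$ over which it is defined. A point is *generic* over a field if it lies on no proper subvariety defined over that field. A constructible condition over the field that holds at one generic point holds at all of them.

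Fix $\lambda_0\in\Lambda$ generic over $k_0$, and let $k$ be the algebraic closure of $k_0(\lambda_0)$ in $\mathbb C$. From now on $(\lambda,\mu)$ is generic over $k$, so that $(\lambda_0,\lambda,\mu)$ is generic over $k_0$. An object defined over $k(\lambda)$ depends rationally on $\lambda$. A number that is algebraic over both $k(\lambda)$ and $k(\mu)$ lies in $k$.

## 3. The singular scheme of a [2:2] map

We use two results of [ABS, Theorems 1, 2, 5 and §2].

**(A1)** Every [2:2] map has the form $(U\times V)\,\mathcal F_{12}\,(X\times Y)^{-1}$, for distinct smooth conics $Q_1,Q_2$ and isomorphisms $X,U:Q_1\to\mathbb P^1$ and $Y,V:Q_2\to\mathbb P^1$. The maps $F_T(\alpha,\beta)$ have this form with $U=X$ and $V=Y$.

**(A2)** For three distinct smooth conics in a pencil, the maps $\mathcal F_{ij}$ satisfy (1).

The scheme $\Sigma=Q_1\cap Q_2$ has length four. We show that a [2:2] map carries the same information as the restrictions of $X,Y,U,V$ to $\Sigma$.

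**Lemma 4.** *Let $\Sigma$ and $\Sigma'$ be length-four subschemes of smooth conics.*

(a) *Every isomorphism $\Sigma\to\Sigma'$ extends uniquely to an element of $\mathrm{PGL}_3$.*

(b) *For every closed embedding $X:\Sigma\to\mathbb P^1$ there is a unique pair consisting of a smooth conic $Q_X\supset\Sigma$ and an isomorphism $Q_X\to\mathbb P^1$ extending $X$.*

*Proof.* Choose coordinates in which the conic is $(1:t:t^2)$ and $\Sigma=\operatorname{Spec}\mathcal O$, where $\mathcal O=\mathbb C[t]/(r)$ and $\deg r=4$. Linear forms restrict isomorphically onto $\langle1,t,t^2\rangle=\ker\ell$, where $\ell$ is the coefficient of $t^3$. The pairing $\ell(fg)$ on $\mathcal O$ is nondegenerate, because its matrix is anti-triangular with ones on the anti-diagonal.

The given isomorphism transports the corresponding functional for $\Sigma'$ to a functional $\ell'$ on $\mathcal O$ with the same property. Projective extensions correspond to units $a\in\mathcal O$, up to scalars, with $a\ker\ell'=\ker\ell$. By nondegeneracy exactly one $a$ satisfies $\ell(a\,\cdot)=\ell'$, and it is a unit. This proves (a).

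For existence in (b), apply (a) to $X$ followed by the Veronese embedding. Two extensions differ by an isomorphism of conics that is the identity on $\Sigma$. Such an isomorphism is projective, so it is the identity by (a). ∎

Thus $\operatorname{Aut}\Sigma\subset\mathrm{PGL}_3$ and $Q_{X\pi}=\pi^{-1}Q_X$. Also $Q_X=Q_U$ exactly when $X$ and $U$ differ by a Möbius transformation. The conics through $\Sigma$ form a pencil.

For embeddings $X,Y,U,V:\Sigma\to\mathbb P^1$ with $Q_X=Q_U\ne Q_Y=Q_V$, write $F(X,Y,U,V)$ for the map in (A1). Place $x,y,u,v$ in this cyclic order on the edges of a square, and call $X,Y,U,V$ the *embeddings of these edges*.

**Lemma 5.** *Let $e$ be an edge with neighbours $f,f'$. Then $f'=M(e)f$, where $M$ is a matrix of quadratic forms without common zero. The embedding of $e$ identifies $\Sigma$ with the scheme $\{\det M=0\}$. Under this identification, the morphisms $\ker M$ and $\operatorname{im}M$ from that scheme to $\mathbb P^1$ are the embeddings of $f$ and $f'$.*

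*Proof.* Möbius changes of $f$ and $f'$ multiply $M$ by constant matrices. So we may assume that both are the parameter $t$ on the conic $(t^2:t:1)$. The chord through $f$ and $f'$ contains a point $w$ if and only if $w_0-(f+f')w_1+ff'w_2=0$. Hence
$$M=\begin{pmatrix}w_1&-w_0\\ w_2&-w_1\end{pmatrix},$$
where $w=w(e)$ runs over the other conic. The determinant $w_0w_2-w_1^2$ is the equation of the first conic. At $w=(t^2:t:1)$, both the kernel and the image are the point $t$. ∎

So the map itself determines a subscheme of $\mathbb P^1$ for each edge, and an isomorphism between the subschemes of any two adjacent edges. These isomorphisms compose to the identity around the square. Together with Lemma 4 this gives
$$F(X,Y,U,V)=F(X',Y',U',V')\iff (X',Y',U',V')=(X,Y,U,V)\pi\ \text{ for some }\pi\in\operatorname{Aut}\Sigma.\tag{4}$$

## 4. Proof of Theorem 3

That consistency is governed by the matching of singularities is an idea of [ABS], used in [PSTV] for four distinct singular points. We prove that matching is necessary at the level of schemes.

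Suppose (1) holds. Its two sides produce twelve elements of $K=\mathbb C(x,y,z)$, which lie on the edges of a cube. The faces, each written as (inputs; outputs), are
$$\begin{array}{lll}
R_{12}:&(x,y;\,x_2,y_1),&(x_3,y_3;\,x_{23},y_{13}),\\
R_{13}:&(x_2,z;\,x_{23},z_1),&(x,z_2;\,x_3,z_{12}),\\
R_{23}:&(y_1,z_1;\,y_{13},z_{12}),&(y,z;\,y_3,z_2).
\end{array}$$
The edges $x_2,y,z$ meet at a vertex and generate $K$. On each face, all pairs of adjacent edges generate the same field. Moving along edges, we conclude that the three edges at any vertex generate $K$.

**Lemma 6.** *The two faces containing an edge assign the same subscheme of $\mathbb P^1$ to it. At each vertex, the three isomorphisms between these subschemes compose to the identity.*

*Proof.* Let $a,b,c$ be the edges at a vertex. Let $a,b,a',b'$ be, in cyclic order, the edges of the face containing $a$ and $b$. Use $a,b'$ as coordinates on this face. Then $b=B(a)b'$ with $B$ quadratic, and $a'$ has degree one in $a$.

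The four edges parallel to $c$ are related by matrices as in Lemma 5:
$$c=M(a)c_1,\quad c_2=N(b)c,\qquad c_3=N'(b')c_1,\quad c_2=M'(a')c_3 .$$
Since $c_1$ is transcendental over $\mathbb C(a,b')$, the matrices $N(b)M(a)$ and $M'(a')N'(b')$ are proportional. Their entries are bihomogeneous forms in $(a,b')$, of degree $6$ and $2$ in $a$ respectively. Hence the entries of $N(b)M(a)$ have a common factor $g$ of degree at least $4$ in $a$.

Multiplying on the right by the adjugate of $M$ shows that $g$ divides $\det M(a)\cdot N(b)$. The entries of $N(B(a)b')$ have no common factor, because $N$ vanishes nowhere and the two components of $B(a)b'$ are coprime. So $g$ divides the quartic $\det M(a)$, and therefore
$$N(B(a)b')\,M(a)\equiv0\pmod{\det M(a)}.$$

Put $\Sigma_M=\{\det M=0\}$ and $\Sigma_N=\{\det N=0\}$. Let $D=\Sigma_M\times\operatorname{Spec}\mathbb C(b')$, with projection $\mathrm{pr}:D\to\Sigma_M$. The vector $B(a)b'$ vanishes nowhere on $D$, so it defines a morphism $\beta:D\to\mathbb P^1$. The congruence says that $N(\beta)$ kills the line subbundle $\operatorname{im}M$. Hence $\beta$ factors through $\Sigma_N$, and
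$$(\ker N)\circ\beta=(\operatorname{im}M)\circ \mathrm{pr}.$$

By Lemma 5, $\ker N$ and $\operatorname{im}M$ are closed embeddings of schemes of length four. Since $\mathrm{pr}$ is faithfully flat, they have the same image. Consequently $\beta=\beta_0\circ\mathrm{pr}$, where
$$\beta_0=(\ker N)^{-1}\circ\operatorname{im}M:\ \Sigma_M\xrightarrow{\ \sim\ }\Sigma_N .$$
Since $b'$ is an indeterminate, both columns of $B(a)$ lie in the line subbundle $\beta_0$ over $\Sigma_M$. Thus $\det B$ vanishes on $\Sigma_M$. Comparing degrees gives $\{\det B=0\}=\Sigma_M$, and then $\operatorname{im}B=\beta_0$.

This shows that the subschemes agree on each of $a,b,c$. It also shows that $(\ker N)\circ\operatorname{im}B=\operatorname{im}M$, which is the assertion about the vertex. ∎

The twelve edges and their adjacencies form the 1-skeleton of a cuboctahedron. The isomorphisms compose to the identity around its six squares, and by Lemma 6 around its eight triangles. The sphere is simply connected. Hence there are one scheme $\Sigma$ and twelve embeddings $X,X_2,\dots,Z_{12}$ of it such that each face carries the map $F$ of its four embeddings.

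Opposite faces carry the same map. By (4), there are $\pi_i\in\operatorname{Aut}\Sigma$ with
$$\begin{aligned}
(X_3,Y_3,X_{23},Y_{13})&=(X,Y,X_2,Y_1)\pi_3,\\
(X_2,Z,X_{23},Z_1)&=(X,Z_2,X_3,Z_{12})\pi_2,\\
(Y,Z,Y_3,Z_2)&=(Y_1,Z_1,Y_{13},Z_{12})\pi_1.
\end{aligned}\tag{5}$$
These equations give $X_{23}=X\pi_2\pi_3=X\pi_3\pi_2$, and likewise two expressions for each of $Y_{13}$ and $Z_{12}$. So (5) holds if and only if the $\pi_i$ commute and
$$\begin{array}{lll}
X_2=X\pi_2,&X_3=X\pi_3,&X_{23}=X\pi_2\pi_3,\\
Y_1=Y\pi_1^{-1},&Y_3=Y\pi_3,&Y_{13}=Y\pi_1^{-1}\pi_3,\\
Z_1=Z\pi_1^{-1},&Z_2=Z\pi_2^{-1},&Z_{12}=Z\pi_1^{-1}\pi_2^{-1}.
\end{array}\tag{6}$$
Put $Q_1=Q_X$, $Q_2=Q_Y$, $Q_3=Q_Z$. Parallel edges have the same conic, and adjacent edges have different conics. Hence the $Q_i$ are distinct, and $\pi_i$ preserves $Q_j$ for $j\neq i$. Identifying the factors with the conics by $X,Y,Z$ gives the formulas of Theorem 3.

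Conversely, given the data of the theorem, take the cube of points on the conics provided by (A2), and use (6) as coordinates on its edges. By (5), opposite faces carry the same map, so (1) holds. ∎

## 5. Families of subclass [2:2]

### Normal forms and symmetries

There are five possible schemes $\Sigma$, one for each partition of $4$. In each case, every embedding $\Sigma\to\mathbb P^1$ is uniquely of the form $g\circ j_\alpha$, with $g\in\mathrm{PGL}_2$ and $j_\alpha$ as in the table below. One obtains $g$ by normalizing three coefficients of the points or jets. We write $\xi=1/x$.

| $T$ | $j_\alpha$ on the components of $\Sigma$ | the transformations $g^\pi_\alpha$ |
|---|---|---|
| I | $\infty,\ 1,\ 0,\ \alpha$ | Klein group, containing $\alpha/x$ |
| II | $\xi=\alpha\varepsilon\ (\varepsilon^2=0),\ \ 1,\ \ 0$ | $x,\ \ 1-x$ |
| III | $\xi=\alpha\varepsilon\ (\varepsilon^2=0),\ \ x=\varepsilon'\ (\varepsilon'^2=0)$ | $cx,\ \ c/(\alpha x)\quad(c\in\mathbb C^*)$ |
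| IV | $\xi=\varepsilon-\alpha\varepsilon^2\ (\varepsilon^3=0),\ \ 0$ | $x$ |
| V | $\xi=\varepsilon+\alpha\varepsilon^3\ (\varepsilon^4=0)$ | $\pm x+t\quad(t\in\mathbb C)$ |

We have
$$F_T(\alpha,\beta)=F(j_\alpha,j_\beta,j_\alpha,j_\beta).$$
Indeed, $F_T=F(X,Y,X,Y)$ by (A1). By Lemma 5, $(X,Y)(\Sigma)$ is the common zero scheme of the numerator and denominator of $u$, viewed as forms of bidegree $(1,2)$. Substitution shows that this scheme of length four contains $(j_\alpha,j_\beta)(\Sigma)$.

Let $G\subset\operatorname{Aut}\Sigma$ be the subgroup preserving every conic of the pencil. Equivalently, $\pi\in G$ if for every $\alpha$ there is a Möbius transformation $g^\pi_\alpha$ with $j_\alpha\pi=g_\alpha^\pi j_\alpha$. The last column of the table is obtained as follows.

- **Type I.** The permutation $\pi$ must preserve a generic cross-ratio.
- **Types II and III.** The listed transformations are all those that preserve $j_\alpha(\Sigma)$. Each induces an automorphism of $\Sigma$ that is independent of $\alpha$.
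- **Type IV.** The stabilizer of $j_\alpha(\Sigma)$ consists of the maps $x\mapsto cx$. They induce $\varepsilon\mapsto\varepsilon/c+\alpha(1-c)\varepsilon^2/c^2$, which is independent of $\alpha$ only for $c=1$.
- **Type V.** The stabilizer consists of the maps $x\mapsto(x+b)/a$. They induce $\varepsilon\mapsto a\varepsilon-ab\varepsilon^2+\big(ab^2+\alpha a(1-a^2)\big)\varepsilon^3$, which is independent of $\alpha$ exactly when $a^2=1$.

### Classification

Let $R$ be a Yang–Baxter family of subclass [2:2]. Apply Section 4 to the triple $(\lambda_0,\lambda,\mu)$. The subscheme $X(\Sigma)\subset\mathbb P^1$ is determined by $R(\lambda_0,\lambda)$ and also by $R(\lambda_0,\mu)$, so it is defined over $k$. Identify $\Sigma$ with it.

Define $\pi(\lambda)\in\operatorname{Aut}\Sigma$ and an embedding $E_\lambda$ by
$$R(\lambda_0,\lambda)=F(X,\ \cdot\ ,X\pi(\lambda),E_\lambda).$$
By Lemma 5 they are computed from kernels and images of $A$ and $B$, so they depend rationally on $\lambda$. The faces $(x,y;x_2,y_1)$ and $(x,z_2;x_3,z_{12})$ give
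$$\pi(\lambda)=\pi_2,\quad E_\lambda=Y\pi_1^{-1},\qquad \pi(\mu)=\pi_3,\quad E_\mu=Z\pi_1^{-1}\pi_2^{-1}.$$
Now $R(\lambda,\mu)=F(Y,Z,Y\pi_3,Z\pi_2^{-1})$. Composing all four embeddings with $\pi_1^{-1}$, we obtain
$$R(\lambda,\mu)=F\big(E_\lambda,\ E_\mu\pi(\lambda),\ E_\lambda\pi(\mu),\ E_\mu\big),\qquad \pi(\lambda)\pi(\mu)=\pi(\mu)\pi(\lambda).\tag{7}$$

The conics $Q_{E_\lambda}$ and $Q_{E_\mu}$ are distinct, so $Q_{E_\mu}$ varies with $\mu$. Thus $\pi(\lambda)$ preserves infinitely many members of the pencil, and so $\pi(\lambda)\in G$.

Since $\Lambda$ is irreducible, $\pi$ takes values in one connected component of $G$. If this is not the identity component, then $\pi$ is constant. This is clear when $G$ is finite. In type V, distinct maps $-x+t$ do not commute. In type III, commutation gives $c(\lambda)^2=c(\mu)^2$.

In each type, the elements of $G$ outside the identity component are all conjugate in $\operatorname{Aut}\Sigma$. Replacing $(E_\lambda,\pi)$ by $(E_\lambda\gamma,\gamma^{-1}\pi\gamma)$ for a constant $\gamma\in\operatorname{Aut}\Sigma$ does not change (7). So for such $\pi$ we may assume $g^\pi_\alpha=s_\alpha$.

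Finally, write $E_\lambda=\phi(\lambda)j_{\alpha(\lambda)}$. By uniqueness, $\phi$ and $\alpha$ are rational, and $\alpha$ is nonconstant. By (7), $R$ is equivalent to
$$\big(g_{\alpha_1}^{\pi(\mu)}\times\mathrm{id}\big)\,F_T(\alpha_1,\alpha_2)\,\big(\mathrm{id}\times g_{\alpha_2}^{\pi(\lambda)}\big)^{-1}.$$
The identity components give $F_{\rm I},F_{\rm II},F_{\rm III}^c,F_{\rm IV},F^t_{\rm V}$. The other components give the four $H$-families.

Conversely, these nine families have the form (7) with $\pi$ valued in $G$. They satisfy (1) by Section 4: take $\pi_i=\pi(\lambda_i)$ and
$$X=E_{\lambda_1},\qquad Y=E_{\lambda_2}\pi_1,\qquad Z=E_{\lambda_3}\pi_1\pi_2 .$$
They are reversible, because exchanging $\lambda$ and $\mu$ reverses the order of the four embeddings in (7).

## 6. Families of the other subclasses

Exchanging the two factors and the two parameters preserves (1) and exchanges $\deg A$ with $\deg B$. So it suffices to show that a family with $\deg A=1$ is equivalent to (Lin), (Aff), (Mul) or (Bur). These have subclass [1:1], so both [1:2] and [2:1] are then excluded.

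Assume $\deg A=1$. Then $x,u$ generate $\mathbb C(x,y)$. By quadrirationality, $y$ and $v$ are rational functions of bidegree $(1,1)$ in $(x,u)$. Write $y=P/Q$ with coprime forms $P,Q$ of bidegree $(1,1)$ in $x=(x_0:x_1)$ and $u=(u_0:u_1)$.

Call $(s,s')$ a *pinned pair* of $A$, with *source* $s$, if $A(y)s=s'$ for generic $y$. The pinned pairs are the common zeros of $P$ and $Q$. The matrices $A(y)$ span a space $A_0\langle1,a\rangle$, with $A_0$ invertible and $a$ nonscalar, and the sources are the eigenlines of $a$. So there are one or two pinned pairs. The Jordan form of $a$ gives the following normal forms, in which $m$ is a Möbius function:

| pinned pairs | $A(y)\zeta$ |
|---|---|
| $(\infty,\infty)$ only | $\kappa\zeta+m(y)$ |
| $(\infty,\infty)$ and $(\sigma,\tau)$ | $\tau+m(y)(\zeta-\sigma)$ |
| $(0,\infty)$ and $(\infty,0)$ | $m(y)/\zeta$ |

Let $L_\lambda$ be the matrix $A$ of $R(\lambda_0,\lambda)$. By (2),
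$$L_\mu(y)L_\lambda(x)=L_\lambda(u)L_\mu(v)\ \text{ in }\mathrm{PGL}_2,\qquad (u,v)=R(\lambda,\mu)(x,y).\tag{8}$$

**Lemma 7.** *Either all the $L_\lambda(y)$ fix one point of $\mathbb P^1(k)$, or they all exchange two points of $\mathbb P^1(k)$.*

*Proof.* Let $V_\lambda$ be the two-dimensional span of the matrices $L_\lambda(y)$. By (8), the products $V_\mu V_\lambda$ and $V_\lambda V_\mu$ span the same space $W$.

*Case $\dim W=4$.* The two sides of (8) are Segre parametrizations of the same smooth quadric. Comparing rulings, we find that $u$ depends only on $x$ or only on $y$. This is excluded.

*Case $\dim W=3$.* Write $W=\{Z:\operatorname{tr}(CZ)=0\}$. Suppose $C$ is invertible. Then $CV_\mu=V_\lambda^\perp$ for the trace form. Write $V_\lambda=\mathcal AM_0$, where $M_0$ is invertible and $\mathcal A=\langle 1,a\rangle$ is an algebra. The space $V_\lambda^\perp$ is stable under right multiplication by $\mathcal A$, and hence so is $V_\mu$. Then $W=V_\mu M_0$ has dimension two, a contradiction.

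So $C$ has rank one, and both sides of (8) send a certain point $p$ to a certain point $p'$. The point $p_1=L_\lambda(x)p=L_\mu(y)^{-1}p'$ is independent of $x,y$. Likewise $p_2=L_\mu(v)p=L_\lambda(u)^{-1}p'$ is independent of $u,v$. Thus
$$L_\lambda:\ p\mapsto p_1,\ \ p_2\mapsto p',\qquad\qquad L_\mu:\ p\mapsto p_2,\ \ p_1\mapsto p'.$$
All four points are algebraic over both $k(\lambda)$ and $k(\mu)$, so they lie in $\mathbb P^1(k)$. Each of these pairs is therefore pinned for both matrices, and $p_2=p_1$.

If $p_1=p$, we are done. Otherwise, evaluating (8) at $p_1$ gives $L_\mu(y)p'=L_\lambda(u)p'$. Since $y,u$ are independent, $p'$ is a source, so $p'\in\{p,p_1\}$. Injectivity excludes $p'=p_1$. Hence $p$ and $p_1$ are exchanged.

*Case $\dim W=2$.* For invertible $M\in V_\lambda$ and $N\in V_\mu$ we have $W=NV_\lambda=MV_\mu=V_\mu M$. Writing $S(\cdot)$ for the set of sources, we get
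$$S(V_\lambda)=S(V_\mu)=M^{-1}S(V_\mu).$$
This set of one or two points therefore lies in $\mathbb P^1(k)$ and is invariant under $L_\lambda(y)$. ∎

Choose the coordinate $\zeta$ so that $L_\lambda$ has one of the three normal forms. The function $m=m_\lambda$ depends rationally on $\lambda$. After an equivalence we may therefore assume $m_\lambda(y)=y$ in (8).

Since $(\lambda_0,\lambda,\mu)$ is generic over $k_0$, the configuration of pinned pairs of $L_\lambda,L_\mu$ is shared by $A_{12},A_{13}$ for every generic triple. It is also unchanged by equivalence. We use this in each of the three cases.

### 6.1. The exchange case is impossible

Let $L_\lambda(y)\zeta=y/\zeta$. Then (8) gives $yv=xu$.

The matrix $A$ of $R(\lambda,\mu)$ also exchanges two points. So $y$ is a Möbius function of $\psi(x)\psi(u)$ for some Möbius $\psi$, and $P,Q$ are symmetric in $x,u$. Since $v=x_0u_0Q/(x_1u_1P)$ has bidegree $(1,1)$, the product
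$$\gcd(P,x_0u_0)\,\gcd(Q,x_1u_1)$$
has bidegree $(1,1)$. By symmetry, either $P\propto x_0u_0$ or $Q\propto x_1u_1$.

Inverting all four variables if necessary, we may assume the latter. Then
$$y=exu+f(x+u)+g,\qquad v=\frac{x\,(y-fx-g)}{(ex+f)\,y}.$$
So $B(x)$ sends $0$ to $\infty$, and $\infty$ to $x/(ex+f)$. Evaluating (3) at $0$ gives
$$\frac{x}{e_{13}x+f_{13}}=\frac{v}{e_{23}v+f_{23}}.$$
Since $x,v$ are independent, $f=0$. But then $v$ depends only on $y$, a contradiction.

### 6.2. The multiplicative case

Let $L_\lambda(y)\zeta=\tau+y(\zeta-\sigma)$, with $\sigma,\tau\in k(\Lambda)$. Then (8) is exactly the pair of equations (Mul).

Suppose $\sigma\ne\tau$. Then $\sigma_1\ne\tau_2$, so these equations determine $R$. Both functions are nonconstant, because $u$ depends on $x$ and $v$ depends on $y$. This is the family (Mul).

If $\sigma=\tau$ is nonconstant, the equations reduce to (Bur) with $\kappa=1$.

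It remains to treat the case where $\sigma=\tau$ is constant. Then $uv=xy$, and the matrix $A$ of $R(\lambda,\mu)$ has two fixed points, which do not depend on $\mu$. So $P,Q$ have two common zeros, both on the diagonal. Since $v=x_0u_1P/(x_1u_0Q)$, the product
$$\gcd(P,x_1u_0)\,\gcd(Q,x_0u_1)$$
has bidegree $(1,1)$.

If $P\propto x_1u_0$ or $Q\propto x_0u_1$, the common zeros are $(0,0)$ and $(\infty,\infty)$. Then $y$ is a Möbius function of $x/u$, so $v$ depends only on $y$, which is excluded.

Hence either $x_1\mid P$ and $u_1\mid Q$, or $u_0\mid P$ and $x_0\mid Q$. Inverting all variables exchanges these alternatives, so assume the first. Then
$$u-t=\kappa\, y\,(x-t).$$
The fixed point $t$ depends only on $\lambda$, and $t\ne0$ because $v$ is nonconstant. Rescaling preserves $uv=xy$ and makes $t=1$.

Now $1/v-\kappa=(1/y-\kappa)/x$, where $\kappa=\kappa(\lambda,\mu)$. In the coordinate $1/z$, the difference between the two sides of (3) is
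$$(\kappa_{13}-\kappa_{23})\Big(1-\frac1x-\frac1v+\frac1{xy}\Big)=(\kappa_{13}-\kappa_{23})(1-\kappa_{12})\Big(1-\frac1x\Big).$$
Whichever factor vanishes identically, $\kappa$ depends only on its second argument. This is (Bur).

### 6.3. The additive case

Let $L_\lambda(y)\zeta=\kappa\zeta+y$. Then (8) gives $\kappa_2x+y=\kappa_1v+u$.

For fixed generic $u$, a finite pole of $y$ as a function of $x$ would give the Möbius function $v$ two poles. The same holds with $x$ and $u$ interchanged. So $y$ is a polynomial of bidegree $(1,1)$ in $(x,u)$. It has no term $xu$, since $A$ has only one pinned pair. Hence $R$ is affine:
$$u=ax+by+e,\qquad v=cx+dy+f,\qquad abcd\ne0 .$$

**The linear part.** Comparing coefficients in (1) gives, among other relations (compare [BIKP, §2]),
$$\begin{aligned}
b_{13}(1-a_{12}d_{23})&=b_{12}b_{23},&\qquad a_{13}b_{12}&=a_{12}b_{13}c_{23}+b_{12}a_{23},\\
b_{23}d_{13}&=c_{12}b_{13}d_{23}+d_{12}b_{23},& b_{12}b_{23}c_{13}&=c_{12}c_{23}b_{13}.
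\end{aligned}$$
The linear part of $R$ can be written as $(v,y)^{\mathsf T}=T\,(x,u)^{\mathsf T}$, where
$$T=\frac1b\begin{pmatrix}bc-ad&d\\-a&1\end{pmatrix},\qquad\det T=\frac cb .$$
The four relations say that $T_{13}$ and $T_{12}T_{23}$ have the same entries in positions $22$, $21$, $12$ and the same determinant. The entry in position $22$ is nonzero, so $T_{13}=T_{12}T_{23}$.

Fix a generic value $\lambda_*$ of the first parameter, and let $p(\lambda)$ and $-q(\lambda)$ be the columns of $T(\lambda_*,\lambda)$. Then $R$ is given by
$$xp_2+yq_1-vp_1-uq_2=r(\lambda,\mu)\in\mathbb C^2.\tag{9}$$
Write $[\cdot,\cdot]$ for the determinant. Then $[p,q]\neq0$ and
$$a=\frac{[p_2,p_1]}{[q_2,p_1]},\qquad c=\frac{[p_2,q_2]}{[p_1,q_2]},\qquad d=\frac{[q_1,q_2]}{[p_1,q_2]} .$$
Since $a,d\ne0$, the directions of $p$ and of $q$ are nonconstant. Rescaling the variable multiplies $p$ and $q$ by a common function. We may thus arrange $p=(\sigma,1)$ and $q=\kappa(\tau,1)$, with a new function $\kappa$. If $r=0$, this is (Lin).

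**The constant term.** Put $w=p-q$. Identify $\bigwedge^2_{\mathbb C}\mathbb C(\Lambda)$ with a space of functions on $\Lambda^2$ by $f\wedge g=f_1g_2-f_2g_1$. Translating the variable by $\eta(\lambda)$ changes $r$ by $\pm\, w\wedge\eta$.

Fix a generic $\lambda_3$ and put $\ell=[\,\cdot\,,q_3]$. For some $\epsilon\in\mathbb C(\Lambda)$, which depends on $\lambda_3$, we have
$$B_{13}(x)z=\frac{\ell(q_1)z+[p_3,q_3]\,(x+\epsilon_1)}{\ell(p_1)} .$$
Evaluating (3) at $z=0$ and using (9) gives $\ell(r)=\ell(w)\wedge\epsilon$.

This holds for infinitely many directions $\ell$. So the components $r',r''$ of $r$ lie in $\bigwedge^2\mathbb C(\Lambda)$, and the quadratic expression $\ell(r)\wedge\ell(w)$ vanishes for all $\ell$. With $w=(w',w'')$, this means
$$r'\wedge w'=0,\qquad r''\wedge w''=0,\qquad r'\wedge w''+r''\wedge w'=0.\tag{10}$$

Suppose $w',w''$ are linearly independent over $\mathbb C$. Then (10) gives $r'=w'\wedge\eta'$ and $r''=w''\wedge\eta''$, with $\eta'-\eta''\in\langle w',w''\rangle$. Adjusting $\eta'$ by a multiple of $w'$ and $\eta''$ by a multiple of $w''$ makes them equal. A translation then removes $r$, and we obtain (Lin).

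Otherwise, a constant change of basis of $\mathbb C^2$ makes $w''=0$. After rescaling, $p=(\sigma,1)$, $q=(\tau,1)$ and $w'=\delta$. Now (10) gives $r'=\delta\wedge\eta$ and $r''=\delta\wedge h$. A translation removes $r'$. We obtain (Aff) if $h/\delta$ is nonconstant, and (Lin) otherwise.

## 7. End of the proofs

### The four [1:1] families are solutions

In (Lin) and (Aff), the vectors $p_1,p_2,q_1,q_2$ of (9) are pairwise independent. The maps (Mul) and (Bur) have the form $u=a+by+cxy$, $v=xy/u$ with $abc\ne0$. Hence all four are quadrirational of subclass [1:1].

For the first three we use the standard refactorization argument [KP]. Put
$$\mathcal L(x)=\begin{pmatrix}\kappa(\zeta-\tau)&x-h\zeta\\0&\zeta-\sigma\end{pmatrix},\qquad 
\mathcal M(x)=\begin{pmatrix}x(\zeta-\sigma)&x-1\\0&\zeta-\tau\end{pmatrix},$$
with $h=0$ for (Lin) and $\kappa=1$ for (Aff). The equations (Lin) and (Aff) say that $\mathcal L_1(x)\mathcal L_2(y)=\mathcal L_2(v)\mathcal L_1(u)$ for all $\zeta$. The equations (Mul) say that $\mathcal M_2(y)\mathcal M_1(x)=\mathcal M_1(u)\mathcal M_2(v)$ for all $\zeta$.

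A product of such matrices, with generic parameters in a given order, determines its factors. To see this, evaluate it at the zero $\zeta$ of the upper left entry of the leftmost factor. The upper right entry of the product is then that of the leftmost factor, times a known nonzero number. This determines the leftmost factor, which we cancel before repeating the argument.

The two sides of (1) refactorize the same triple product into the same order, so they agree. The same argument with two factors gives reversibility.

For (Bur), $A_{12}(y)$ multiplies $x-1$ by $\kappa_2y$, and $B_{12}(x)$ divides $1/y-\kappa_2$ by $x$. So (2) and (3) follow from $uv=xy$. The middle component of (1) follows because both sides preserve $xyz$. Reversibility is the identity
$$y-1=\kappa_1\big(xy-1-\kappa_2y(x-1)\big),$$
which holds exactly when $\kappa\equiv1$.

### The thirteen families are disjoint

In subclass [2:2], the type of $\Sigma$ and the conjugacy class of the automorphism $X^{-1}U=\pi(\mu)$ are invariants of equivalence. This automorphism separates the two families of each type:

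- in types I and II, it is either trivial or nontrivial;
- in type III, it either fixes or exchanges the two points;
- in type V, it acts on the tangent space by either $+1$ or $-1$.

In subclass [1:1], the matrix $A$ has one pinned pair for (Lin) and (Aff), and two fixed points for (Bur). For (Mul) it has the fixed point $\infty$ and the second pinned pair
$$\Big(1-\frac{\delta_1}{\sigma_1-\sigma_2},\ 1-\frac{\delta_1}{\sigma_1-\tau_2}\Big),$$
whose entries are different.

An equivalence between (Lin) and (Aff) would preserve $\infty$. It would therefore carry the fixed point $(0,0)$ of (Lin) to a finite fixed point of (Aff). This forces $\delta\wedge h=0$, which is excluded. Theorem 1 is proved. ∎

### Proof of Corollary 2

Take $\Lambda$ to be a point. Every family except (Bur) requires a nonconstant function, so only (Bur) remains.

For this map, $A(y)$ has the fixed points $\{1,\infty\}$ and degenerates at $y\in\{0,\infty\}$. A Möbius conjugacy between two such maps preserves both sets. It therefore fixes $0$, $1$ and $\infty$, so it is the identity, and $\kappa$ is unique. ∎
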